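# The minimax tracking error of first-order methods in time-varying convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a first-order method can track the minimizer of a changing smooth, strongly convex function with condition number $\kappa$. Suppose the minimizer moves at most $\sigma$ per round and the current function can be queried once per round. Then the dimension-free minimax error is exactly $(\kappa+1)\sigma/2$, so no method, even a randomized one, beats online gradient descent. We then find the minimax error, up to universal constants, under every combination of bounds on path, gradient and function variation, and for every amount of access to past functions. The optimal rates are attained by online Nesterov's method and by a new averaged-restart method. All lower bounds hold in finite dimension, for arbitrary randomized methods, on sequences fixed in advance.

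## 1. Introduction

### 1.1 The problem

Let $\mathcal F_{\mu,L}$ be the class of $\mu$-strongly convex functions with $L$-Lipschitz gradient. Throughout, $\kappa=L/\mu\ge2$. A sequence $(f_t)$ in $\mathcal F_{\mu,L}$ on $\mathbb R^d$, with minimizers $x_t^*$, has **variation** $(\sigma,\delta,\Delta)$ if, for all $t$ and $x$,

$$
\|x_{t+1}^*-x_t^*\|\le\sigma,\qquad \|\nabla f_{t+1}(x)-\nabla f_t(x)\|\le\delta,\qquad |f_{t+1}(x)-f_t(x)|\le\Delta .
$$

These are the per-round forms of the three standard measures of change: path, gradient and function variation. Each bound lies in $(0,\infty]$, and at least one is finite.

A **method with window** $w\in\{1,2,\dots,\infty\}$ acts as follows in round $t\ge0$. It announces $x_t$, then chooses a point $y_t$ and an index $s\ge0$ with $t-w<s\le t$, and receives $f_s(y_t)$ and $\nabla f_s(y_t)$. Its choices are arbitrary measurable functions of all earlier answers and a random seed. The window restricts only which functions can be queried. The usual online setting is $w=1$.

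The minimax tracking error is

$$
\mathcal E_d=\inf_{\text{methods}}\ \sup_{(f_t)}\ \limsup_{t\to\infty}\mathbb E\|x_t-x_t^*\|,\qquad \mathcal E=\sup_d\mathcal E_d .
$$

We write $c,C$ for positive universal constants, $C_\varepsilon$ for constants depending only on $\varepsilon$, and $\asymp$ for equality up to universal constants.

### 1.2 What was known

Madden, Becker and Dall'Anese [1] studied the case $\delta=\Delta=\infty$ and showed the following.

- Online gradient descent (OGD) with step $2/(\mu+L)$ has worst-case error exactly $(\kappa+1)\sigma/2$. Upper bounds of this type are older [2, 3].
- In infinite dimension, methods that stay in the span of their gradients have worst-case error at least $(\sqrt\kappa-1)\sigma/2$.
- A long-step Nesterov method achieves $O(\sqrt\kappa\,\sigma)$. It queries one old function repeatedly, using a window of order $\sqrt\kappa$.

For $w=1$ this leaves a gap between $\sqrt\kappa\,\sigma$ and $\kappa\sigma$. They also asked for bounds for online Nesterov's method and for lower bounds in finite dimension.

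Later work gives tracking bounds for particular algorithms [4, 5, 6] and analyzes the drawbacks of momentum with noisy gradients [7]. For merely convex functions on a set of diameter $D_{\mathcal X}$, with $m$ queries per round, Kamijima, Marumo and Takeda [8] obtain an asymptotic objective gap of $O\big((LD_{\mathcal X}^2\Delta^2/m^2)^{1/3}+\Delta\big)$. Their lower bound concerns the unaccelerated proximal gradient method.

In static optimization, gradient descent is optimal for some classes larger than $\mathcal F_{\mu,L}$, either among linear time-invariant methods [9] or among first-order methods [10]. Theorem 1 is in the same spirit. To my knowledge, no earlier work closes the gap left by [1].

### 1.3 Results

**Theorem 1 (OGD is exactly optimal).** If $w=1$ and $\delta=\Delta=\infty$, then

$$
\mathcal E=\frac{\kappa+1}{2}\,\sigma .
$$

For each $\varepsilon\in(0,1)$, we have $\mathcal E_d\ge(1-\varepsilon)\mathcal E$ once $d\ge C_\varepsilon\kappa^C$.

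**Theorem 2 (the minimax rate).** Let $\bar w=\min\{w,\sqrt\kappa\}$ and

$$
\mathcal M=\min\left\{\frac{\kappa\sigma}{\bar w},\quad
\sqrt\kappa\Big(\frac{\sigma^2\delta}{\mu}\Big)^{1/3},\quad
\Big(\frac{\kappa\sigma\Delta}{\mu}\Big)^{1/3},\quad
\frac{\sqrt\kappa\,\delta}{\mu},\quad
\kappa^{1/4}\Big(\frac{\Delta}{\mu}\Big)^{1/2}\right\}.
$$

A deterministic method using only gradients has tracking error at most $C\mathcal M$ in every dimension. Conversely, $\mathcal E_d\ge c\mathcal M$ for $d\ge\kappa^{C\bar w}$. Hence $\mathcal E\asymp\mathcal M$.

Theorem 2 has the following consequences.

- With path variation alone, $\mathcal E\asymp(\kappa/w+\sqrt\kappa)\sigma$. A window of the order used in [1] is therefore necessary for their rate.
- For $w=1$, one can beat $\kappa\sigma$ by more than a constant factor exactly when $\delta\ll\kappa^{3/2}\mu\sigma$ or $\Delta\ll\kappa^2\mu\sigma^2$.
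- For $w=1$, $\Delta=\infty$ and $\delta=\kappa^a\mu\sigma$ with $0\le a\le3/2$, we have $\mathcal E\asymp\kappa^{1/2+a/3}\sigma$.
- With no separate bound on the path ($\sigma=\infty$), online Nesterov's method with its standard parameters is optimal up to a constant (Proposition 4).

**Corollary 3 (several queries per round).** Suppose the method may query the current function $m$ times per round.

(a) With path variation alone, the dimension-free minimax error is $\asymp(1+\kappa/m^2)\sigma$.

(b) Consider convex $L$-smooth functions with function variation $\Delta\le c\,mLD_{\mathcal X}^2$, on a ball $\mathcal X$ of diameter $D_{\mathcal X}$ in sufficiently high dimension. For every method there is such a sequence with

$$
\limsup_t\ \mathbb E\big[f_t(x_t)-\min_{\mathcal X}f_t\big]\ge c\,\big(LD_{\mathcal X}^2\Delta^2/m^2\big)^{1/3}.
$$

Thus the leading term in [8] is optimal among all first-order methods.

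## 2. Upper bounds

### 2.1 Online Nesterov's method

Put $\theta=\kappa^{-1/2}$ and $y_0=x_0$. The method is

$$
x_{t+1}=y_t-\tfrac1L\nabla f_t(y_t),\qquad y_{t+1}=x_{t+1}+\tfrac{1-\theta}{1+\theta}(x_{t+1}-x_t).
$$

**Proposition 4.** This method satisfies

$$
\limsup_t\|x_t-x_t^*\|\le\min\big\{3\sqrt\kappa\,\delta/\mu,\ 2\kappa^{1/4}\sqrt{\Delta/\mu}\big\}.
$$

*Proof.* We use the classical potential [11] with a fixed comparison point, as [8] does in the convex case. Set $z_t=y_t+(y_t-x_t)/\theta$ and

$$
V_t(u)=f_t(x_t)-f_t(u)+\tfrac\mu2\|z_t-u\|^2 .
$$

Let $g=\nabla f_t(y_t)$ and $v=(1-\theta)z_t+\theta y_t$. Substitution gives $z_{t+1}=v-\theta g/\mu$ and $\theta v=y_t-(1-\theta)x_t$. Hence

$$
\tfrac\mu2\|z_{t+1}-u\|^2=\tfrac\mu2\|v-u\|^2-\langle g,\,y_t-(1-\theta)x_t-\theta u\rangle+\tfrac1{2L}\|g\|^2 .
$$

By strong convexity, the inner product is at least $f_t(y_t)-(1-\theta)f_t(x_t)-\theta f_t(u)+\frac{\theta\mu}2\|y_t-u\|^2$. Also $\|v-u\|^2\le(1-\theta)\|z_t-u\|^2+\theta\|y_t-u\|^2$ and $f_t(x_{t+1})\le f_t(y_t)-\|g\|^2/(2L)$. Combining these inequalities and then replacing $f_t$ by $f_{t+1}$ gives

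$$
V_{t+1}(u)\le(1-\theta)V_t(u)+\min\{2\Delta,\ \delta\|x_{t+1}-u\|\}.
$$

We may assume that $\delta$ or $\Delta$ is finite. Strong convexity gives $\|x_{t+1}^*-x_t^*\|\le\min\{\delta/\mu,\sqrt{2\Delta/\mu}\}$, so $V_0(x_t^*)=O(t^2)$. Unroll the recursion with $u=x_t^*$, and write $e_t=\|x_t-x_t^*\|$:

$$
\tfrac\mu2e_t^2\le o(1)+\sum_{k=0}^{t-1}(1-\theta)^k\min\{2\Delta,\ \delta(e_{t-k}+k\delta/\mu)\}.
$$

The sum is at most $2\Delta/\theta$, which proves the second bound.

If $\delta<\infty$, then $\bar e_t=\max_{k\le t}e_k$ satisfies $\frac\mu2\bar e_t^2\le O(1)+\delta\bar e_t/\theta$, so $(e_t)$ is bounded. Its limit superior $e$ then satisfies $\frac\mu2e^2\le\delta e/\theta+\delta^2/(\mu\theta^2)$. Thus $e\le(1+\sqrt3)\delta/(\mu\theta)$. ∎

A bound on path variation alone does not suffice: this method can diverge on switching quadratics, as observed in the finite-sum setting in [12].

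### 2.2 Averaged restarts

Fix an integer $1\le T\le\sqrt\kappa$. Put $a_k=k/(2L)$ and $A_k=a_1+\dots+a_k$, so that $La_k^2\le A_k$. One **epoch** starts from a point $x$ and queries functions $h_1,\dots,h_T$ once each. Set $u_0=z_0=x$ and run the standard accelerated scheme [13]:

$$
y_k=\frac{A_{k-1}u_{k-1}+a_kz_{k-1}}{A_k},\qquad z_k=z_{k-1}-a_k\nabla h_k(y_k),\qquad u_k=\frac{A_{k-1}u_{k-1}+a_kz_k}{A_k}.
$$

Let $\hat z$ be a point among $z_0,\dots,z_T$ farthest from $x$. The next epoch starts from

$$
x^+=\tfrac13\,(x+\hat z+z_T).
$$

The proof below shows that gradient variation causes an error proportional to the distance travelled during the epoch. Averaging with $\hat z$ gains a multiple of the square of that distance, which absorbs this error.

**Lemma 5.** Let $h_1,\dots,h_T\in\mathcal F_{\mu,L}$ have minimizers $p_1,\dots,p_T$, gradient variation at most $\delta$, and function variation at most $\Delta$. Let $p_{T+1}$ be a point with $\sum_{k\le T}\|p_{k+1}-p_k\|\le s$. Put $A=A_T$ and $\alpha=\mu A=T(T+1)/(4\kappa)\le\frac12$. Then

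$$
\|x^+-p_{T+1}\|^2\le\Big(1-\frac\alpha{54}\Big)\|x-p_1\|^2+\frac{74s^2}{\alpha}+\min\{144(TA\delta)^2,\ 4TA\Delta\}.
$$

*Proof.* Write $e=\|x-p_1\|$ and $r=\|\hat z-x\|$. All $z_k$ and $u_k$ lie within distance $r$ of $x$.

Let $\ell_k$ be the tangent of $h_k$ at $y_k$. Since $u_k-y_k=(a_k/A_k)(z_k-z_{k-1})$, smoothness gives

$$
A_kh_k(u_k)\le A_{k-1}\ell_k(u_{k-1})+a_k\ell_k(z_k)+\tfrac12\|z_k-z_{k-1}\|^2 .
$$

Now use $a_k\ell_k(z_k)=a_k\ell_k(p_k)+\langle z_{k-1}-z_k,z_k-p_k\rangle$ and $\ell_k\le h_k$:

$$
A_kh_k(u_k)-A_{k-1}h_k(u_{k-1})-a_kh_k(p_k)\le\tfrac12\|z_{k-1}-p_k\|^2-\tfrac12\|z_k-p_k\|^2. \tag{1}
$$

Sum (1) over $k\le j$, where $0\le j\le T$. All distances $\|z_i-p_k\|$ are at most $e+r+s$. The sum of the right sides is therefore at most

$$
\tfrac12e^2-\tfrac12\|z_j-p_{T+1}\|^2+s(e+r+s).
$$

The sum of the left sides equals

$$
\sum_{k\le j}a_k\big[h_k(u_j)-h_k(p_k)\big]+\sum_{k<j}A_k\big[(h_k-h_{k+1})(u_k)-(h_k-h_{k+1})(u_j)\big].
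$$

Each bracket in the second sum has absolute value at most $2\min\{\delta r,\Delta\}$. Put $X=2s(e+r+s)+4TA\min\{\delta r,\Delta\}$. By strong convexity,

$$
\|z_j-p_{T+1}\|^2+\mu\sum_{k\le j}a_k\|u_j-p_k\|^2\le e^2+X. \tag{2}
$$

Apply (2) to the three points defining $x^+$. The identity $\|\frac13\sum_i v_i\|^2=\frac13\sum_i\|v_i\|^2-\frac19\sum_{i<i'}\|v_i-v_{i'}\|^2$ gives

$$
\|x^+-p_{T+1}\|^2\le e^2+X-\frac{r^2}9-\frac\mu3\sum_{k\le T}a_k\|u_T-p_k\|^2 .
$$

Weaken $\mu/3$ to $\mu/9$, and use $\|u_T-p_k\|^2\ge e^2/3-r^2-s^2$ and $\alpha\le\frac12$. This gives

$$
\|x^+-p_{T+1}\|^2\le\Big(1-\frac\alpha{27}\Big)e^2-\frac{r^2}{18}+\frac{s^2}{18}+X .
$$

The lemma follows from

$$
2se\le\frac{\alpha e^2}{54}+\frac{54s^2}{\alpha},\qquad 2sr\le\frac{r^2}{36}+36s^2,\qquad 4TA\delta r\le\frac{r^2}{36}+144(TA\delta)^2 .\qquad ∎
$$

### 2.3 The upper bound in Theorem 2

Run consecutive epochs of $T$ rounds, always querying the current function. Announce the starting point of each epoch throughout that epoch. Iterate Lemma 5 with $s=T\sigma$, and add at most $T\sigma$ for the drift within an epoch. Since $\alpha\asymp T^2/\kappa$, we get

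$$
\limsup_t\|x_t-x_t^*\|\le C\left(\frac{\kappa\sigma}{T}+\min\Big\{\frac{T^2\delta}{\mu\sqrt\kappa},\ \sqrt{\frac{T\Delta}{\mu}}\Big\}\right). \tag{3}
$$

We now consider which term attains $\mathcal M$.

*First term.* Take $T=\lfloor\bar w\rfloor$ and query the first function of each epoch throughout the epoch. Lemma 5 then applies with $\delta=\Delta=0$, so the error is at most $C\kappa\sigma/T$.

*Second or third term.* Put $T_0=\kappa\sigma/\mathcal M\ge1$. Then $\mathcal M=T_0^2\delta/(\mu\sqrt\kappa)$ or $\mathcal M^2=T_0\Delta/\mu$, respectively. Comparison with the fourth or fifth term gives $T_0\le\sqrt\kappa$. Use (3) with $T=\lfloor T_0\rfloor$.

*Fourth or fifth term.* Use Proposition 4. ∎

## 3. A reduction for lower bounds

Let $F_0,\dots,F_N$ be smooth, strongly convex functions on $\mathbb R^D$ with minimizers $z_t^*$. We say that they **hide $E$ from window $w$** if there are nested coordinate projections $0=P_0\le P_1\le\dots\le P_N$ such that:

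- **(H1)** $z_0^*=0$ and $F_0(0)=0$.
- **(H2)** If $0\le s\le t<N$, $t-s<w$ and $z=P_tz$, then $\nabla F_s(z)=P_{t+1}\nabla F_s(z)$.
- **(H3)** $\|(I-P_N)z_N^*\|\ge E$.

Condition (H2) is a time-varying zero-chain condition. Randomly embedding zero-chains is a standard technique [14, 15]. Here the embedding must also preserve the three variation bounds, lose almost nothing in $\kappa$, and be renewed forever in a fixed dimension.

**Lemma 6.** Let $0<\varepsilon\le\frac12$. Suppose $F_0,\dots,F_N\in\mathcal F_{(1+\varepsilon)\mu,\,L/(1+\varepsilon)}$ hide $E>0$ from window $w$ and have variation $(\sigma',\delta',\Delta')$. Suppose $R$ satisfies

$$
\|z_t^*\|\le R,\qquad |F_t(0)|\le LR^2,\qquad \Delta'\le R\delta' .
$$

Put $W=\min\{w,N\}$ and $Z=\max\{\kappa,D,N,R/E,R/\sigma',LR/\delta',LR^2/\Delta'\}$, and let $d\ge(C_\varepsilon Z)^{CW}$.

Then, for every method with window $w$ and every integer $m\ge1$, there is a sequence in $\mathcal F_{\mu,L}$ on $\mathbb R^d$ that has variation $((1+\varepsilon)\sigma',3\delta',2\Delta')$, has $\|x_t^*\|\le C_\varepsilon R$, and satisfies

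$$
\limsup_{j\to\infty}\mathbb E\|x_{mj}-x_{mj}^*\|\ge(1-\varepsilon)^2E .
$$

We use the following fact here and in Section 5.

**Partial minimization.** Let $h(z,v)$ be jointly convex, and $\ell$-smooth in $z$ for each $v$. Suppose its minimum over $v$ in a fixed convex set is attained at $v(z)$. Then $g(z)=h(z,v(z))$ is convex and $\ell$-smooth, with $\nabla g(z)=\nabla_zh(z,v(z))$. This holds because $g$ is convex and $h(\cdot,v(z))$ touches it from above at $z$.

*Proof of Lemma 6.* Put $\Gamma=3\kappa/\varepsilon$. Let $\beta=R/(C_\varepsilon Z^2)$ with $C_\varepsilon$ sufficiently large, and let $\eta=\beta/(\sqrt{N+1}\,\Gamma^{W+1})$.

**Step 1: make (H2) robust.** The function $\hat F_s=F_s-\frac\mu2\|\cdot\|^2$ is $\varepsilon\mu$-strongly convex and still satisfies (H2). Set $P_{N+1}=I$ and $\Pi_k=P_k-P_{k-1}$. Define

$$
\eta_{s,k}=\eta\,\Gamma^{\min\{(k-s)_+,\,W+1\}},\qquad
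G_s(z)=\min\big\{\hat F_s(z+b):\ \|\Pi_kb\|\le\eta_{s,k}\ \ (1\le k\le N+1)\big\}.
$$

Each $G_s$ is convex and $(L/(1+\varepsilon)-\mu)$-smooth. Every feasible $b$ has $\|b\|\le\beta$, and $\|\nabla\hat F_s(z)\|\le L(R+\|z\|)$. Therefore

$$
\|\nabla G_s(z)-\nabla\hat F_s(z)\|\le L\beta,\qquad |G_s(z)-\hat F_s(z)|\le L\beta(R+\|z\|). \tag{4}
$$

If $\|z\|\le\eta$, then $b=-z$ is feasible, so (H1) gives

$$
G_0(z)=0,\qquad\nabla G_0(z)=0. \tag{5}
$$

We claim that, for $s,t$ as in (H2) and $\|z-P_tz\|\le\eta$,

$$
G_s(z)=G_s(P_{t+1}z),\qquad \nabla G_s(z)=P_{t+1}\nabla G_s(P_{t+1}z). \tag{6}
$$

To prove this, drop the constraints with $k\ge t+2$, and let $y=z+b$ solve the relaxed problem. The point $y$ is the same for $z$ and for $P_{t+1}z$. Write $P^\perp=I-P_{t+1}$. Optimality gives $P^\perp\nabla\hat F_s(y)=0$, and (H2) gives $P^\perp\nabla\hat F_s(P_ty)=0$. By strong convexity and smoothness,

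$$
\varepsilon\mu\|P^\perp y\|\le\|P^\perp\nabla\hat F_s(P_{t+1}y)\|\le L\|\Pi_{t+1}y\|\le2L\,\eta_{s,t+1}.
$$

Since $t+2-s\le W+1$, it follows that

$$
\|P^\perp y\|+\eta\le\Gamma\eta_{s,t+1}=\eta_{s,t+2}.
$$

So $y$ satisfies the dropped constraints, both for $z$ and for $P_{t+1}z$. At both points, $G_s$ has value $\hat F_s(y)$ and gradient $\nabla\hat F_s(y)$. This proves (6).

**Step 2: embed and localize.** Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$, equals $0$ on $[1,\infty)$, and has $|\chi_0'|\le2$. With $\Lambda=C/\varepsilon$ for a large $C$, put

$$
\chi(x)=\chi_0\Big(\frac1\Lambda\log\frac{\|x\|}{4R}\Big),\qquad \rho=4Re^\Lambda,\qquad \nu=\frac{\varepsilon L}6 .
$$

For a $d\times D$ matrix $U$ with orthonormal columns, write $g_s(x)=G_s(U^\top x)$. For $\lambda\in[0,1]$, define

$$
\Phi_{\lambda,s}(x)=\tfrac\mu2\|x\|^2+\nu(\|x\|-2R)_+^2+\lambda\,\chi(x)\,g_s(x).
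$$

We check that $\Phi_{\lambda,s}\in\mathcal F_{\mu,L}$. Its gradient is locally Lipschitz, so it suffices to bound its Hessian almost everywhere. By (4),

$$
|g_s(x)|\le CL(R+\|x\|)^2,\qquad\|\nabla g_s(x)\|\le CL(R+\|x\|). \tag{7}
$$

The derivatives of $\chi$ vanish for $\|x\|\le4R$. Elsewhere $\|\nabla\chi\|\le2/(\Lambda\|x\|)$ and $\|\nabla^2\chi\|\le C/(\Lambda\|x\|^2)$. By (7) and the choice of $\Lambda$, the Hessian terms containing derivatives of $\chi$ have total norm at most $\nu$.

The Hessian of $\nu(\|x\|-2R)_+^2$ lies between $0$ and $2\nu I$, and is at least $\nu I$ for $\|x\|\ge4R$. Hence

$$
\mu I\preceq\nabla^2\Phi_{\lambda,s}\preceq\Big(\frac L{1+\varepsilon}+3\nu\Big)I\preceq LI .
$$

For $\|x\|\ge\rho$, the value and gradient of $\Phi_{\lambda,s}$ do not depend on $U$, and the gradient is nonzero. So all minimizers have norm at most $\rho$. By (4), $\|\nabla\Phi_{1,s}(Uz_s^*)\|\le L\beta$, and thus

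$$
\|\operatorname{argmin}\Phi_{1,s}-Uz_s^*\|\le\kappa\beta. \tag{8}
$$

**Step 3: build the sequence.** Let $S=\lceil C_\varepsilon Z^2\rceil$. A *cycle* has local times $t=-S,\dots,N+S$ and uses the functions

$$
\Phi_{1+t/S,\,0}\quad(t\le0),\qquad \Phi_{1,t}\quad(0\le t\le N),\qquad \Phi_{1-(t-N)/S,\,N}\quad(t\ge N).
$$

In the middle phase, (4), (8) and $\|\nabla\chi\|\le1/(2R)$ bound the changes per round as follows:

- The minimizer moves by at most $\sigma'+2\kappa\beta\le(1+\varepsilon)\sigma'$.
- The function changes by at most $\Delta'+2L\beta(R+\rho)\le2\Delta'$.
- The gradient changes by at most $\delta'+2L\beta+\Delta'/R\le3\delta'$.

In the two outer phases, (7) bounds these three changes by $C\kappa\rho/S$, $CL\rho^2/S$ and $CL\rho/S$. By the choice of $S$, they are at most $\sigma'$, $\Delta'$ and $\delta'$.

Each cycle begins and ends with the same function, which does not depend on $U$. Concatenate infinitely many cycles, each with its own $U$. Insert copies of this common function between cycles so that local time $N$ always occurs at a multiple of $m$.

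**Step 4: randomize.** Let $d'=\lfloor d/D\rfloor$. Support the columns of $U$ on disjoint blocks of $d'$ coordinates, with independent uniform entries $\pm1/\sqrt{d'}$. Draw $U$ independently for each cycle.

Fix a cycle, and condition on the method's seed and on all earlier cycles. Put $P_t=0$ for $t\le0$. Define an *ideal run* in which the query at local time $t<N$ is answered with $U$ replaced by $UP_{t+1}$.

In the ideal run, $x_t$ and $y_t$ depend only on $UP_t$. Any vector $y$ that depends only on $UP_t$ satisfies

$$
\mathbb E\big[\|(I-P_t)U^\top y\|^2\ \big|\ UP_t\big]\le\|y\|^2/d'.
$$

Call $y$ *good at time $t$* if $\|y\|\ge\rho$ or $\|(I-P_t)U^\top y\|\le\eta$. By Markov's inequality, the points $y_{-S},\dots,y_{N-1},x_N$ of the ideal run are all good at their respective times, except with probability at most

$$
\frac{(S+N+1)\rho^2}{d'\eta^2}\le\varepsilon .
$$

The last inequality uses the assumption on $d$.

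On this good event, every ideal answer equals the true answer. For $\|y_t\|\ge\rho$, or for a function preceding the cycle, the answer does not involve $U$. Otherwise use (5) when $t<0$ and (6) when $t\ge0$. A query at time $t\ge0$ to a function from the first phase involves $G_0$ and has $t<w$, so (6) covers it too.

By induction, the true and ideal runs then announce the same $x_N$. Goodness, (H3), (8) and $\rho\ge4R\ge4E$ give

$$
\|x_N-x_N^*\|\ge E-\eta-\kappa\beta\ge(1-\varepsilon)E .
$$

Let $\pi_j$ be the probability of this inequality in cycle $j$, taken over the seed with all matrices fixed. We have shown $\mathbb E\pi_j\ge1-\varepsilon$. The reverse Fatou lemma gives $\mathbb E\limsup_j\pi_j\ge1-\varepsilon$. Some fixed choice of the matrices therefore has $\limsup_j\pi_j\ge1-\varepsilon$, which proves the lemma. ∎

## 4. Proof of Theorem 1

OGD with step $2/(\mu+L)$ satisfies $\|x_{t+1}-x_{t+1}^*\|\le\frac{\kappa-1}{\kappa+1}\|x_t-x_t^*\|+\sigma$. This gives the known upper bound [1, Theorem 3.1].

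For the lower bound, fix $0<\varepsilon\le\frac13$ and put

$$
\mu_1=(1+\varepsilon)\mu,\quad L_1=\frac L{1+\varepsilon},\quad q=\frac{L_1-\mu_1}{L_1+\mu_1},\quad \sigma'=\frac\sigma{1+\varepsilon},\quad N=\Big\lceil\kappa\log\frac1\varepsilon\Big\rceil .
$$

Work in $\mathbb R^{N+1}$ with basis $(e_i)$, and let $P_t$ project onto the first $t$ coordinates. Define unit vectors backwards by

$$
v_N=e_{N+1},\qquad v_t=\sqrt{1-q^2}\,e_{t+1}+q\,v_{t+1}.
$$

Starting from $r_0=0$ and $c_0=0$, set

$$
r_{t+1}=qr_t+\sigma',\qquad c_{t+1}=c_t+r_t\sqrt{1-q^2}\,e_{t+1},\qquad z_t^*=c_t+r_tv_t .
$$

Then $z_t^*=c_{t+1}+qr_tv_{t+1}$, so $z_{t+1}^*-z_t^*=\sigma'v_{t+1}$.

For $t<N$, let $S_t$ be the linear map that exchanges $v_t$ and $v_{t+1}$ and vanishes on the orthogonal complement of their span. It is a reflection on that span, so it is symmetric and has norm $1$. Put $S_N=0$ and

$$
F_t(z)=\frac{L_1+\mu_1}{4}\,\big\langle z-z_t^*,\ (I-qS_t)(z-z_t^*)\big\rangle .
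$$

Then $F_t\in\mathcal F_{\mu_1,L_1}$, and (H1) holds.

If $z=P_tz$ and $t<N$, then $z-c_t$ is orthogonal to $v_t$ and $v_{t+1}$. Hence

$$
\nabla F_t(z)=\frac{L_1+\mu_1}2\big(z-c_t-r_t(v_t-qv_{t+1})\big)=\frac{L_1+\mu_1}2\,(z-c_{t+1}).
$$

This is (H2) for $w=1$. Since $q^N\le\varepsilon$, (H3) holds with

$$
E=r_N=\frac{1-q^N}{1-q}\,\sigma'\ge\frac{1-\varepsilon}{(1+\varepsilon)^3}\cdot\frac{\kappa+1}2\,\sigma .
$$

Apply Lemma 6 with $R=N\sigma'$ and $\delta'=\Delta'=\infty$. For $d\ge C_\varepsilon\kappa^C$ it gives

$$
\mathcal E_d\ge\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^3\,\frac{\kappa+1}2\,\sigma .
$$

Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 5. The lower bound in Theorem 2

The quadratics above change rapidly away from their minimizers. We now construct a sequence that hides its minimizer while changing slowly everywhere.

**Lemma 7.** Let $n,K\ge1$ be integers, put $N=nK$, and suppose $\min\{w,N\}\le K$. There are functions $F_0,\dots,F_N\in\mathcal F_{1/400,\,130nK^2}$, in dimension $3n(3K+1)$, that hide $0.9$ from window $w$ and have variation

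$$
\Big(\frac7{nK},\ \frac{35\sqrt n}{K},\ \frac7K\Big).
$$

Moreover, $\|z_t^*\|\le7$ and $0\le F_t(0)\le2$.

In the construction, an unobserved variable $v$ drags $3n$ chains of coordinates away from the origin. At any time, at least one chain is switched on. It holds $v$ at zero at every query point until the method reaches the far end of that chain. The next chain is switched on before this can happen, and the switches have no effect at the minimizer.

*Proof.* **Construction.** Put $J=3K$. The variables are $z_{j,i}$ for $1\le j\le3n$ and $0\le i\le J$. Write $p_j=z_{j,0}$ and $q_j=z_{j,J}$ for the ends of chain $j$. Use the norm

$$
\|z\|^2=\frac1{3n}\sum_j\Big(p_j^2+q_j^2+\frac1J\sum_{i=1}^{J-1}z_{j,i}^2\Big).
$$

A diagonal change of variables turns this into the standard norm and preserves coordinate subspaces. Define

$$
Q(z_j)=\frac J2\sum_{i=1}^J(z_{j,i}-z_{j,i-1})^2-\frac12(q_j-p_j)^2 .
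$$

By Cauchy–Schwarz, this quadratic form is nonnegative, and hence convex. It vanishes on arithmetic progressions.

Let $\varphi(u)=\frac12u_+^2$ and $\psi(u)=\int_0^u\min\{r_+,1\}\,dr$. The time-dependent parameters are

$$
b_t=\frac tN,\qquad c_{j,t}=b_t\Big(1-\operatorname{dist}\big(t/K,[j-1,j]\big)\Big)_+ .
$$

Set

$$
H_t(z,v)=\tfrac12(v-b_t)^2+\sum_j\big[\varphi(3v-p_j)+\varphi(v+p_j-q_j)+\psi(v+c_{j,t}-p_j)\big],
$$

$$
F_t(z)=\frac{\|z\|^2}{800}+\sum_j\Big[Q(z_j)+\tfrac12\varphi(q_j-2p_j)\Big]+\min_{v\ge0}H_t(z,v).
$$

The minimizing $v$ is unique. It lies in $[0,b_t]$, because the sum in $H_t$ is nondecreasing in $v$.

**Convexity and smoothness.** By partial minimization, $F_t$ is $\frac1{400}$-strongly convex. Fix $v$. The second derivative of the terms belonging to one chain, in a direction $\xi$, is at most

$$
4J\sum_{i=0}^J\xi_i^2+7(\xi_0^2+\xi_J^2)\le(4J^2+7)\Big(\xi_0^2+\xi_J^2+\frac1J\sum_{i=1}^{J-1}\xi_i^2\Big).
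$$

So $F_t$ is smooth with constant $\frac1{400}+3n(36K^2+7)\le130nK^2$.

**The minimizers.** Delete the $\psi$ terms, set $b_t=1$, and let $(\bar z,\bar v)$ minimize the resulting expression jointly over $z$ and $v\ge0$.

As a test point, take $v=1$ and let each chain be the arithmetic progression from $3$ to $4$. All terms vanish except $\|z\|^2/800\le41/800<1/18$. Since every term is nonnegative,

$$
\|\bar z\|\le7,\qquad|\bar v-1|\le\tfrac13,\qquad \bar p_j\ge3\bar v-\tfrac13\ge\bar v+1\ge\tfrac53. \tag{9}
$$

Without the $\psi$ terms, the expression is positively homogeneous of degree two in $(z,v,b_t)$. Its minimizer at time $t$ is therefore $b_t(\bar z,\bar v)$. The $\psi$ terms are nonnegative, and they vanish at this point by (9) and $c_{j,t}\le b_t$. Hence

$$
z_t^*=b_t\bar z .
$$

This gives (H1), $\|z_t^*\|\le7$, and path variation at most $7/N$.

**Hiding.** For $t\ge1$, let $P_t$ keep the coordinates $(j,i)$ with $i<t-(j-2)K$. The projection $P_N$ keeps no coordinate of the $2n-1\ge n$ chains with $j\ge n+2$. By (9), $\|(I-P_N)z_N^*\|^2\ge25/27$, which gives (H3).

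Condition (H2) for $t=0$ follows from (H1). Now let $1\le t<N$, $0\le s\le t$, $t-s<w$, and $z=P_tz$. Note that $t-s<K$.

For $j=\lfloor s/K\rfloor+1$ we have $c_{j,s}=b_s$. We also have $t<(j+1)K$, so $q_j=0$. Keeping only two of the nonnegative terms in the derivative,

$$
\partial_vH_s(z,0)\ge-b_s+(p_j)_++\min\{(b_s-p_j)_+,1\}\ge0 .
$$

Thus the minimizing $v$ is $0$, and $\nabla F_s(z)$ can be computed with $v=0$.

Consider any chain $j$, and put $k=t-(j-2)K$. If $k\le0$, then $z_j=0$ and $c_{j,s}=0$, so all partial derivatives in this chain vanish.

If $k\ge1$, then $z_{j,i}=0$ for $i\ge k$, and we must show that the derivatives with $i\ge k+1$ vanish. For $i<J$, the derivative is a linear combination of $z_{j,i-1},z_{j,i},z_{j,i+1}$, which are all zero. For $i=J$ we have $z_{j,J-1}=q_j=0$, so

$$
\partial_{q_j}F_s(z)=p_j+\tfrac12(-2p_j)_+-(p_j)_+=0 .
$$

This proves (H2).

**Function variation.** Across times $t$ and $t+1$, at most three indices $j$ have a nonzero switch $c_{j,\cdot}$. In particular $F_t(0)\le H_t(0,0)\le2$. Moreover,

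$$
|b_{t+1}-b_t|\le\frac1K,\qquad\sum_j|c_{j,t+1}-c_{j,t}|\le\frac6K .
$$

Both $\psi$ and $\psi'$ are 1-Lipschitz. So, for all $z$ and all $v\in[0,1]$,

$$
|H_{t+1}-H_t|\le\frac7K,\qquad|\partial_vH_{t+1}-\partial_vH_t|\le\frac7K. \tag{10}
$$

The first inequality gives $|F_{t+1}-F_t|\le7/K$.

**Gradient variation.** Fix $z$, and let $v$ and $v'$ be the minimizing values at times $t$ and $t+1$. Their optimality conditions give

$$
(v'-v)\big(\partial_vH_{t+1}(z,v')-\partial_vH_t(z,v)\big)\le0 .
$$

Together with convexity and (10), this implies

$$
|\partial_vH_t(z,v')-\partial_vH_t(z,v)|\le\frac7K. \tag{11}
$$

Each $\varphi$ or $\psi$ term of $H_t$ is a convex function of a scalar argument. In that argument, $v$ has coefficient at least $1$, and the coefficients of $z$ have $\ell_1$-norm at most $2$.

When $v$ is replaced by $v'$, the scalar derivatives of all terms of $H_t$ change in the same direction. By (11), the absolute values of these changes sum to at most $7/K$. The vector of partial derivatives $\partial_zH_t$ therefore changes by at most $14/K$ in $\ell_1$-norm. Replacing $H_t$ by $H_{t+1}$ adds at most $6/K$.

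These changes affect only the coordinates $p_j,q_j$, which have weight $1/(3n)$. Hence

$$
\|\nabla F_{t+1}(z)-\nabla F_t(z)\|\le\sqrt{3n}\cdot\frac{20}K\le\frac{35\sqrt n}K .\qquad ∎
$$

### Completing the proof of Theorem 2

**Case $\kappa\ge120000$.** Put $T=\min\{\kappa\sigma/\mathcal M,\sqrt\kappa\}$, so that $T\ge\bar w$. Then

$$
\sigma\ge\frac{\mathcal MT}\kappa,\qquad \delta\ge\frac{\mu\mathcal M\sqrt\kappa}{T^2},\qquad\Delta\ge\frac{\mu\mathcal M^2}T. \tag{12}
$$

The first inequality is immediate. The other two follow from the second and third terms of $\mathcal M$ if $T=\kappa\sigma/\mathcal M$, and from the fourth and fifth terms if $T=\sqrt\kappa$.

Let $\kappa'=\kappa/120000$, and choose $n$ and $K$ as follows.

- If $\lceil T\rceil\le\sqrt{\kappa'}$, take $K=\lceil T\rceil$ and $n=\lfloor\kappa'/K^2\rfloor$. Here $\bar w<\sqrt\kappa$, so $w=\bar w\le K$.
- Otherwise take $K=\lfloor\sqrt{\kappa'}\rfloor$ and $n=1$. Here $N=K$.

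In both cases $\min\{w,N\}\le K$, $K\asymp T$, and $c\kappa\le nK^2\le\kappa'$.

For $a>0$, rescale the functions of Lemma 7 to $600\mu a^2F_t(z/a)$. They belong to $\mathcal F_{3\mu/2,\,2L/3}$, hide $0.9a$, and have variation bounds

$$
\sigma'\asymp\frac{aT}\kappa,\qquad\delta'\asymp\frac{\mu a\sqrt\kappa}{T^2},\qquad\Delta'\asymp\frac{\mu a^2}T .
$$

Lemma 6 applies with $\varepsilon=\frac12$ and $R=7a$. Here $Z\le\kappa^C$ and $W\le\bar w$.

Take $a=c\mathcal M$ with $c$ small. By (12), the resulting sequence has variation $(\sigma,\delta,\Delta)$. It forces error at least $0.9a/4$, and its minimizers have norm at most $C\mathcal M$.

**Case $2\le\kappa<120000$.** Put $a=\min\{\sigma,\delta/\mu,\sqrt{\Delta/\mu}\}$, so that $\mathcal M\le Ca$. With independent uniform signs $\xi_t$ and a unit vector $e$, let

$$
f_t(x)=\tfrac{3\mu}4\|x\|^2+\tfrac12\xi_t\,\mu a^2\sin\big(\langle e,x\rangle/a\big). \tag{13}
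$$

These functions lie in $\mathcal F_{\mu,2\mu}$. Their minimizers are $-\xi_t\,u\,a\,e$, where $u\in[\frac14,\frac13]$ solves $3u=\cos u$. The sequence has variation $(a,\mu a,\mu a^2)$.

Since $x_t$ is independent of $\xi_t$, the error in each round is at least $a/4$ with probability at least $\frac12$. The reverse Fatou argument of Lemma 6 gives a fixed sequence with tracking error at least $a/8$. ∎

## 6. Proof of Corollary 3

Consider a method with $m$ queries per round, run on the subsequence $(f_{mj})_{j\ge0}$. A one-query method with window $m$ can simulate it on $(f_t)$, by querying $f_{mj}$ in rounds $mj,\dots,mj+m-1$. Passing to the subsequence multiplies each variation bound by at most $m$. Lemma 6 places its errors at multiples of $m$, so they are also errors of the simulated method.

**(a)** For $\kappa\ge120000$, apply Section 5 with $w=m$ and variation $(\sigma/m,\infty,\infty)$. This gives the lower bound $c\kappa\sigma/m^2$. Example (13) gives $\sigma/8$ for any number of queries and any $\kappa\ge2$. Together these prove the lower bound.

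For the upper bound, run one epoch per round on the current function, with $T=\min\{m,\lfloor\sqrt\kappa\rfloor\}$. Lemma 5, with $s=\sigma$ and $\delta=\Delta=0$, gives error at most $C\kappa\sigma/T^2$.

**(b)** Center $\mathcal X$ at the origin. Apply Section 5 with $w=m$ and variation $(\infty,\infty,\Delta/m)$. For a small constant $c_1$, choose $\mu=L/\kappa$ with

$$
\kappa=\big(c_1^2\,mLD_{\mathcal X}^2/\Delta\big)^{2/3}.
$$

Then $\mathcal M=c_1D_{\mathcal X}$, and the assumption on $\Delta$ ensures $\kappa\ge120000$. All minimizers have norm at most $C\mathcal M$, so they lie in $\mathcal X$. By strong convexity and Jensen's inequality, the limit superior of the expected gap is at least

$$
c\mu D_{\mathcal X}^2\asymp\big(LD_{\mathcal X}^2\Delta^2/m^2\big)^{1/3}.\qquad ∎
$$

## 7. Scope

The lower bounds concern the limit superior of the error, which is the tracking criterion of [1]. For that criterion they answer the finite-dimensional question raised there, with no restriction on the method. They do not assert a large error in every round. The dimension they require is polynomial in $\kappa$ for fixed $w$, and the minimax error in small fixed dimension is not determined here. The choice of epoch length in Section 2.3 uses the variation bounds, and the constants in Theorem 2 have not been optimized.

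## References

1. L. Madden, S. Becker, E. Dall'Anese. Bounds for the tracking error of first-order online optimization methods. *J. Optim. Theory Appl.* 189(2):437–457, 2021. arXiv:2003.02400.
2. A. Y. Popkov. Gradient methods for nonstationary unconstrained optimization problems. *Automation and Remote Control* 66, 2005.
3. E. Dall'Anese, A. Simonetto, S. Becker, L. Madden. Optimization and learning with information streams: time-varying algorithms and applications. arXiv:1910.08123.
4. U. Syed, E. Dall'Anese, B. Hu. Bounds for the tracking error and dynamic regret of inexact online optimization methods: a general analysis via sequential semidefinite programs. arXiv:2303.00937.
5. P. Cisneros-Velarde, F. Bullo. A contraction theory approach to optimization algorithms from acceleration flows. arXiv:2105.08832.
6. F. Jakob, A. Iannelli. A linear parameter-varying framework for the analysis of time-varying optimization algorithms. Preprint, 2025.
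7. S. Sahu, C. J. Hogan, M. T. Wells. On the provable suboptimality of momentum SGD in nonstationary stochastic optimization. ICML 2026. arXiv:2601.12238.
8. T. Kamijima, N. Marumo, A. Takeda. Accelerated proximal gradient method for non-strongly convex time-varying optimization. arXiv:2610.11425.
9. L. Lessard, P. Seiler. Direct synthesis of iterative algorithms with bounds on achievable worst-case convergence rate. arXiv:1904.09046.
10. C. Guille-Escuret, B. Goujaud, A. Ibrahim, I. Mitliagkas. Gradient descent is optimal under lower restricted secant inequality and upper error bound. arXiv:2203.00342.
11. Y. Nesterov. *Lectures on Convex Optimization*. Springer, 2018.
12. M. Assran, M. Rabbat. On the convergence of Nesterov's accelerated gradient method in stochastic settings. arXiv:2002.12414.
13. A. d'Aspremont, D. Scieur, A. Taylor. Acceleration methods. arXiv:2101.09545.
14. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS 2016.
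15. Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. *Math. Program.* 184, 2020.
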